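\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={15cm, 22cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\bb}{\underline{b}}
\newcommand{\lead}{\rightsquigarrow}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
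\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sh}{Sh}

\title{Berkovich positivity functions at very general valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Seshadri constant and the asymptotic order of vanishing of an ample real
divisor class at very general monomial valuations, on every smooth complex projective variety.
As soon as the weights of each valuation are sufficiently unequal, both invariants equal the
bound imposed by the volume. The threshold depends neither on the number of valuations nor on
their relative scales.

This determines the nef cone of projective space after any number of such weighted blowups, and
shows that every ample real class has simplices among its Newton--Okounkov bodies. The main new
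tool is a gluing lemma, which merges valuations on the two components of a degeneration into
a single valuation without loss of volume.
\end{abstract}

\section{Introduction}

A count of dimensions bounds almost every measure of local positivity, and the central problems
of the subject ask when that bound is attained. Nagata's conjecture is the best known instance.
This work studies the question for the two positivity functions which Ro\'e and Urbinati
\cite{RU25} attach to the points of the Berkovich space of a projective variety.

These functions first appeared in the plane. It was conjectured in \cite{DHKRS17} that a very
general monomial valuation of $\bbP^2$ with weights $(1,t)$ is \emph{minimal}, meaning that its
asymptotic order of vanishing is $\sqrt t$, for all $t\ge 8+1/36$. The conjecture mirrors the
computation of the ellipsoid embedding function of the ball in \cite{MS12}, and at a minimal
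valuation the Newton--Okounkov bodies studied in \cite{CFKLRS17} are triangles. In \cite{RU25}
the functions are defined in every dimension and their continuity properties are established,
but their values are not determined.

Recently OpenAI proved Nagata's conjecture \cite{OAI26a} and the maximality of Seshadri
constants of ample line bundles at sufficiently many very general points \cite{OAI26b,OAI26c};
see \cite{Bru26,Ito26,LU26} for simplified proofs and explicit bounds. The method has been applied
to single valuations by Tevelev \cite{Tev26} in the plane, by Rollenske \cite{Rol26} on other
surfaces, and by Ito \cite[Appendix C]{Ito26}, who gives sufficient conditions for a weighted
Seshadri constant at one point to be maximal. These results concern an integral polarization,
and either one valuation or several of the same size. We remove both restrictions.

Let $X$ be a smooth complex projective variety of dimension $n\ge2$, and let
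$L\in N^1(X)_\bbR$ be an ample class. Given valuations $v_1,\dots,v_r$ centered at distinct closed
points, let $\fra_m$ be the ideal sheaf of functions with $v_i\ge m$ for all $i$, and let
$Z(\fra_m)$ be the anti-effective Cartier divisor which it defines on its blowup. Following
\cite[Section 5]{RU25}, where $r=1$, we consider
\begin{itemize}
\item the \emph{Seshadri constant}
$\varepsilon(L;v_1,\dots,v_r)=\limsup_{m}\,\sup\{t\mid mL+tZ(\fra_m)\text{ is nef}\}$;
\item the \emph{asymptotic order of vanishing} $\omega(L;v_1,\dots,v_r)$, defined in the same way
with ``pseudoeffective'' in place of ``nef''.
\end{itemize}
They are the nef and pseudoeffective thresholds of $L$ in the direction of the \textbf{b}-divisor
$\sum D_{v_i}=\lim Z(\fra_m)/m$. The monomial valuation with weights $w\in\bbR^n_{>0}$ has volume
$1/(w_1\cdots w_n)$, and we call $\ecc(w)=\max w_j/\min w_j$ its \emph{eccentricity}. Our main
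result is the following.

\begin{theorem}[\ref{thm:main}]\label{intro:main}
There is a constant $C=C(X,L)$ with the following property. For any $r\ge1$, choose very general
systems of formal coordinates at $r$ very general points of $X$. If $v_1,\dots,v_r$ are monomial in
these coordinates, with arbitrary real weights of eccentricity at least $C$, then
\[
\varepsilon(L;v_1,\dots,v_r)=\omega(L;v_1,\dots,v_r)
=\left(\frac{L^n}{\vol(v_1)+\dots+\vol(v_r)}\right)^{1/n}.
\]
\end{theorem}

For $r=1$ this computes both functions in the interior of a very general cone of monomial
valuations, outside a compact set of rays. Some such set has to be excluded: on $\bbP^2$ the
tangent line violates the formula for weights $(1,t)$ with $1<t<4$. For $r>1$ each valuation can
be rescaled separately, so the theorem describes whole cones of divisors.

\begin{theorem}[\ref{cor:nef}, \ref{cor:round}, \ref{cor:NO}]\label{intro:cones}
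\leavevmode
\begin{enumerate}
\item Blow up $\bbP^n$ at any number of very general points, in very general coordinates, with
primitive integer weights $w^1,\dots,w^r$ whose eccentricity exceeds a constant depending only on
$n$. Then $dH-\sum m_iE_i$ is nef if and only if
\[
d,m_1,\dots,m_r\ge0\qquad\text{and}\qquad \sum_{i=1}^r\frac{m_i^n}{w^i_1\cdots w^i_n}\le d^n .
\]
\item For every $X$ and every $r\ge 1$ there is a weighted blowup of $X$ at $r$ points whose nef
cone has on its boundary a nonempty open subset of the hypersurface $D^n=0$.
\item In the situation of Theorem \ref{intro:main} with $r=1$, the Newton--Okounkov body of $L$ for
any monomial order refining $v_1$ is a simplex, which depends continuously on the weights and not
on the refinement.
\end{enumerate}
\end{theorem}

Part 3 says that the mutations observed in \cite{CFKLRS17} do not occur in this range. We also
obtain statements about ordinary blowups with unequal multiplicities (Corollary
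\ref{cor:points}). On surfaces the valuations need not be monomial in any system of coordinates.

\begin{theorem}[\ref{thm:surfaces}]\label{intro:surfaces}
If $X$ is a surface, the formula of Theorem \ref{intro:main} holds for arbitrary quasimonomial
valuations in very general position, provided that $v_i(\frm)^2\vol(v_i)\le1/C$ for all $i$.
\end{theorem}

When $r=1$ and $L$ is rational, Theorem \ref{intro:main} follows by combining the degenerations of
\cite{OAI26c,Ito26} with an elementary argument modeled on the symplectic work of Buse and Hind
\cite{BH13}, and we claim little novelty in that case. The general case needs two new arguments.

The first deals with irrational classes. They cannot be reached by approximation, because the
thresholds for rational classes grow with the denominator. We degenerate $X$ to a union of
products of varieties, each polarized by a real multiple of an integral class, and then merge the
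valuations found on the components into one. The symplectic analogue of the case $r=1$ is known
as ellipsoid embedding stability. It was proved for rational classes in \cite{BH13}; for arbitrary
classes in real dimension four it was conjectured in \cite{BHO16} and proved in \cite{Edt25}.

The second deals with valuations of very different sizes. Each degeneration costs a constant
factor in the shape of a simplex, and the number of scales is unbounded. We show that the
parameters can be chosen so that this loss does not accumulate from one scale to the next.

Our constants are not sharp. In particular we do not settle the conjecture of \cite{DHKRS17} for
$8+1/36<t<9$, nor the $(-1)$-curves conjecture, and for ordinary points with pairwise distinct
multiplicities we reach the volume bound only up to a bounded number of points.

Section \ref{sec:prelim} fixes the language and reduces the problem to bounding the valuations of
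sections. Section \ref{sec:polytopes} collects the operations on polytopes which we use, most of
them known. Section \ref{sec:scales} treats valuations at several scales, and Section
\ref{sec:real} treats real classes. Theorems \ref{intro:main} and \ref{intro:cones} are proved in
Section \ref{sec:positivity}, and Theorem \ref{intro:surfaces} in Section \ref{sec:surfaces}.

\section{Preliminaries on valuations and linear series}\label{sec:prelim}

We work over $\bbC$. Throughout this section $U$ is a smooth irreducible variety of dimension $n$.

\subsection{Frames and monomial valuations}

A \emph{frame} centered at $p\in U$ is a regular system of parameters $z=(z_1,\dots,z_n)$ of
$\widehat\cO_{U,p}$. Frames modulo $\frm^N$ form a smooth irreducible variety fibered over $U$,
and those centered on a given irreducible subvariety form an irreducible subvariety. A property of
$r$-tuples of frames holds for \emph{general} frames if it holds on a nonempty open set at some
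finite level $N$, and for \emph{very general} frames if it holds on a countable intersection of
such sets.

It is convenient to describe a monomial valuation by the reciprocals of its weights. For
$b\in\bbR^n_{>0}$ we set
\[
v_{z,b}\Bigl(\sum c_\alpha z^\alpha\Bigr)=\min\Bigl\{\sum_j \frac{\alpha_j}{b_j}\Bigm| c_\alpha\neq0\Bigr\},
\qquad \Delta(b)=\conv(0,b_1e_1,\dots,b_ne_n),
\]
and $|b|=b_1\cdots b_n$. Recall that the volume of a valuation $v$ centered at a closed point is
the limit of $n!\,m^{-n}$ times the colength of the ideal $\{v\ge m\}$. Thus $\vol(v_{z,b})=|b|$,
and the eccentricity of $v_{z,b}$ is $\ecc(b)$.

\subsection{Bounded linear series}

\begin{definition}
Let $V$ be a finite dimensional space of regular functions on $U$, and let $\bb=(b^1,\dots,b^r)$
be a tuple of vectors in $\bbR^n_{>0}$. We say that $V$ is \emph{$t$-bounded by $\bb$} if there are
frames $z^1,\dots,z^r$ such that
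\[
\min_i v_{z^i,b^i}(f)\le t\qquad\text{for all }0\ne f\in V.
\]
When $r=1$ we add ``at $p$'' or ``along $Z$'' if the frame can be centered at the point $p$ or on
the irreducible subvariety $Z$. The same definition applies to spaces of power series, at the origin.
\end{definition}

The condition states the injectivity of a linear map which depends algebraically on finite jets
of the frames. Hence it holds for general frames as soon as it holds for one tuple. The centers of
that tuple need not be distinct, and it may be defined over a field extension $K$ of $\bbC$, with
$V$ replaced by $V\otimes K$.

\begin{definition}
A \emph{series} on $U$ is a sequence $V_\bullet=(V_k)_{k\ge1}$ of finite dimensional spaces of
regular functions with $V_kV_l\subset V_{k+l}$. We write $V_\bullet\lead\bb$ if $V_k$ is
$k$-bounded by $\bb$ for every $k$. The series is \emph{simplicial} (at $p$, along $Z$) if
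$V_\bullet\lead b$ (at $p$, along $Z$) for a single vector $b$ with
$|b|=\vol(V_\bullet):=\lim n!\dim V_k/k^n$.
\end{definition}

By a polytope we mean a full dimensional convex polytope with real vertices. For a finite set
$S\subset\bbZ^n$ let $\bbC[S]$ be the span of the monomials $x^\alpha$, $\alpha\in S$, on the torus
$(\bbC^*)^n$. A polytope $P\subset\bbR^n$ defines the series $V_k(P)=\bbC[kP\cap\bbZ^n]$, and we
write $P\lead\bb$ for $V_\bullet(P)\lead\bb$. Clearly $\Delta(b)\lead b$.

\begin{remark}\label{rem:powers}
Very general frames work for all $k$ at once, so bounded errors can be removed by taking powers of
$f$. We use this in two ways.
\begin{enumerate}
\item If $V_k$ is $(k+\gamma)$-bounded by $\bb$ for all $k$, with $\gamma$ fixed, then
$V_\bullet\lead\bb$. The same holds at a point or along a subvariety.
\item If $P\lead\bb$, then at very general frames $\min_i v_{z^i,b^i}(f)\le t$ for every $f\ne0$
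supported in a translate of $tP$, where $t\ge 0$ is real. Indeed, if $\gamma$ is an integer such that
$\gamma P$ contains a unit cube, a monomial multiple of $f^l$ lies in $V_{\lceil lt\rceil+\gamma}(P)$.
\end{enumerate}
In particular the relation $P\lead\bb$ is invariant under translations of $P$, under
$\mathrm{GL}_n(\bbZ)$, and under simultaneous rescaling of $P$ and $\bb$.
\end{remark}

\subsection{From boundedness to positivity}

Write the ample class $L$ as $\sum_\nu a_\nu H_\nu$, with $a_\nu>0$ real and $H_\nu$ effective very
ample divisors. We regard $V_k(L)=H^0(X,\sum\lfloor ka_\nu\rfloor H_\nu)$ as a space of rational
functions. This is a series on $X\setminus\bigcup H_\nu$, and its volume is $L^n$ by Kodaira
vanishing and Riemann--Roch. We use two published results.
\begin{itemize}
\item For quasimonomial valuations there is $e>0$ such that $\fra_{l(m+e)}\subset\fra_m^l$ for all
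$m>0$ and $l\in\bbN$ \cite[Theorem A]{ELS03}.
\item Let $D$ and $A$ be $\bbQ$-Cartier divisors on an $n$-dimensional projective variety, with $A$
ample. If for all small rational $\delta>0$ and all $i>0$ one has $h^i(k(D-\delta A))=o(k^n)$ for
sufficiently divisible $k$, then $D$ is ample \cite[Theorem A]{dFKL07}.
\end{itemize}

\begin{proposition}\label{pro:nef}
Let $v_1,\dots,v_r$ be quasimonomial valuations centered at distinct closed points of
$X\setminus\bigcup H_\nu$, with $\sum\vol(v_i)=L^n$. Assume that $\min_iv_i(f)\le k$ for all $k$
and all $0\neq f\in V_k(L)$. Then $(m+e)L+Z(\fra_m)$ is nef for every $m>0$, and
$\varepsilon(L;v_1,\dots,v_r)=\omega(L;v_1,\dots,v_r)=1$.
\end{proposition}

\begin{proof}
The map $V_k(L)\to H^0(\cO_X/\fra_{k+1})$ is injective, and both sides have dimension
$L^nk^n/n!+o(k^n)$. So its cokernel has dimension $o(k^n)$.

Fix $m$, let $X_m$ be the blowup of $\fra_m$, and put $F=-Z(\fra_m)$. Consider $\bbQ$-divisors of
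the form $D=M-sF$, where $M=\sum a'_\nu H_\nu$ with $a'_\nu>a_\nu$, and $0<s<1/(m+e)$. For large
divisible $k$ we have $H^i(X_m,kD)=H^i(X,\fra_m^{ks}(kM))$ by \cite[Lemma 5.4.24]{Laz04}. This group
vanishes for $i\ge2$, and for $i=1$ it is the cokernel of $H^0(kM)\to H^0(\cO_X/\fra_m^{ks})$.
Since $H^0(kM)\supset V_k(L)$ and $\fra_m^{ks}\supset\fra_{k+1}$, it has dimension $o(k^n)$. The
divisor $A=N\sum H_\nu-F$ is ample for $N\gg0$, and $D-\delta A$ has the same form as $D$ for small
$\delta$. Hence $D$ is ample, and in the limit $L-F/(m+e)$ is nef. This gives $\varepsilon\ge1$.

We have $-(-F)^n=\mult(\fra_m)\ge m^nL^n$, because $\fra_m^l\subset\fra_{lm}$. If $mL-tF$ is
pseudoeffective and $t\ge 0$, then
\[
0\le\Bigl(L-\frac{F}{m+e}\Bigr)^{n-1}\Bigl(L-\frac{tF}{m}\Bigr)
\le L^n\Bigl(1-t\Bigl(\frac m{m+e}\Bigr)^{n-1}\Bigr).
\]
Therefore $\omega\le1$, and we conclude because $\varepsilon\le\omega$.
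\end{proof}

\subsection{Reduction}

Let $K=\bbC((\tau^\bbR))$ be the field of Hahn series, which is complete for its valuation $\val$,
and let $K^\circ$ be its valuation ring. An analytic function on the affinoid torus
$\mathbb T=\{\val x_1=\dots=\val x_n=0\}$ is a Laurent series whose coefficients have valuation
tending to infinity. If it is nonzero, we rescale it so that the least such valuation is $0$ and
reduce modulo the maximal ideal. The resulting nonzero Laurent polynomial over $\bbC$ is its
\emph{reduction}.

\begin{lemma}\label{lem:reduction}
Let $\Phi\colon\mathbb T\to U_K$ be an \'etale analytic map. Assume that for all
$0\ne f\in V\otimes K$ the reduction of $f\circ\Phi$ lies in $\bbC[S]$. If $\bbC[S]$ is $t$-bounded
by $\bb$, then so is $V$.
\end{lemma}

\begin{proof}
Take frames on $(\bbC^*)^n$ which work for $\bbC[S]$ and transport them by $\Phi$. Expansion in a
frame defined over $\bbC$ commutes with reduction. So if $f$ had value greater than $t$ in all the
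transported frames, the same would hold for the reduction of $f\circ\Phi$ in the original ones.
\end{proof}

Given a frame $z$ at $p$ and a monomial order, let $\ini(V)\subset\bbN^n$ be the set of least
exponents of the nonzero elements of $V$. The first part of the next lemma is the degeneration of
\cite{Ito13}.

\begin{lemma}\label{lem:initial}
\leavevmode
\begin{enumerate}
\item If $\ini(V)\subset S\subset\bbN^n$ and $\bbC[S]$ is $t$-bounded by $\bb$, then so is $V$. If
$r=1$ and the hypothesis holds at the origin, the conclusion holds at $p$.
\item If $V_\bullet\lead a$ and $\Delta(a)\lead\bb$, then $V_\bullet\lead\bb$. If $r=1$ and the
first relation holds at $p$, so does the last.
\item If $V_\bullet\lead a$ at $p$, $V'_\bullet\lead a'$ at $p'$ and
$\Delta(a)\times\Delta(a')\lead b$, then $V_\bullet\otimes V'_\bullet\lead b$ at $(p,p')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis of $V$ with distinct least exponents, and $\lambda\in\bbR_{>0}^n$ such that the
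least exponent of each basis element is the unique minimum of $\langle\lambda,\cdot\rangle$ on its
support \cite[Lemma 1.1]{LU26}. Under $z_j=\tau^{\lambda_j}x_j$ the basis reduces to distinct
monomials, so Lemma \ref{lem:reduction} applies. The substitution is defined on the whole unit
polydisc and sends the origin to $p$, which gives the second assertion of part 1.

If $V_k$ is $k$-bounded by $a$ in the frame $z$, then $\ini(V_k)\subset k\Delta(a)$ for any order
refining $v_{z,a}$. In part 3, taking the lexicographic product of two such orders gives
$\ini(V_k\otimes V_k')\subset k(\Delta(a)\times\Delta(a'))$. The spaces of polynomials attached to
$\Delta(a)$ and to $\Delta(a)\times\Delta(a')$ are invariant under translations of the variables,
so a frame for them can be moved to the origin. Now apply part 1.
\end{proof}

\begin{lemma}[cf.\ \cite{AKL14}]\label{lem:flag}
Let $H$ be an effective very ample divisor on a smooth irreducible projective variety $Y$ of
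dimension $d\ge1$, and let $c>0$ be real. The series $H^0(Y,\lfloor kcH\rfloor)$ is simplicial at
every point $p\notin H$.
\end{lemma}

\begin{proof}
General hyperplane sections through $p$ cut out a flag of smooth irreducible subvarieties. If a
section of $kH$ has successive orders of vanishing $\alpha_1,\dots,\alpha_d$ along the flag, then
comparing degrees on the curve gives $\alpha_d\le(k-\sum_{j<d}\alpha_j)H^d$. By Lemma
\ref{lem:initial}, for the lexicographic order, the series of $H$ is bounded by $(1,\dots,1,H^d)$ at
$p$. Taking powers, the series of $cH$ is bounded by $c(1,\dots,1,H^d)$ at $p$.
\end{proof}

The following estimate on an annulus is used twice. It is an elementary form of the tropical
support bound of \cite{Bru26}.

\begin{lemma}\label{lem:annulus}
Let $g\in K^\circ[[\xi,\eta]]$, let $\bar g$ be its image in $\bbC[[\xi,\eta]]$, and let
$n_1=\ord\bar g(\xi,0)$, $n_2=\ord\bar g(0,\eta)$. Let $0<\theta<1$ and assume that
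$\delta=\min\{\theta n_1,(1-\theta)n_2\}$ is finite. Then $g(\tau^\theta x,\tau^{1-\theta}/x)$ has a
coefficient of valuation at most $\delta$, and its reduction is supported in
$[-\delta/(1-\theta),\,\delta/\theta]$.
\end{lemma}

\begin{proof}
Write $g=\sum g_{ij}\xi^i\eta^j$. For $i\ge0$ the coefficients of $x^i$ and $x^{-i}$ are
\[
\tau^{\theta i}(g_{i0}+\tau g_{i+1,1}+\cdots)\qquad\text{and}\qquad
\tau^{(1-\theta)i}(g_{0i}+\tau g_{1,i+1}+\cdots).
\]
Their valuations are at least $\theta i$ and $(1-\theta)i$, with equality for $i=n_1$ and $i=n_2$
respectively.
\end{proof}

\section{Degenerations of polytopes}\label{sec:polytopes}

We say that a polytope $P$ \emph{splits into} $Q_1,\dots,Q_s$ if, whenever $Q_j\lead\bb_j$ for all
$j$, we have $P\lead(\bb_1,\dots,\bb_s)$ for the concatenated tuple. For $s=1$ we write
$P\succeq Q$. Splittings can be composed, and by Lemma \ref{lem:initial}, $P\succeq\Delta(a)$ is
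equivalent to $P\lead a$. All the operations in this section preserve the total volume.

\subsection{Shaking and cutting}

The first two parts of the next lemma are used in \cite{OAI26c,Ito26,LU26}. The third is Dumnicki's
diagram cutting \cite{Dum07}.

\begin{lemma}\label{lem:toric}
Let $P\subset\bbR^n$ be a polytope.
\begin{enumerate}
\item \emph{(Shaking.)} Let $\Sh(P)$ be obtained by sliding each chord of $P$ parallel to $e_1$
until it starts on $\{\alpha_1=0\}$. Then $P\succeq\Sh(P)$.
\item \emph{(Pyramids.)} If $P$ is a pyramid with base $P'\subset\{\alpha_1=0\}$ and apex at height
$\alpha_1=h>0$, and $P'\lead b'$, then $P\lead(h,b')$.
\item \emph{(Cutting.)} If a hyperplane cuts $P$ into $P_1$ and $P_2$, then $P$ splits into
$P_1,P_2$.
\end{enumerate}
\end{lemma}

After a change of lattice basis, one may shake along any primitive vector.

\begin{proof}
1. Substitute $x_1\mapsto1+\tau x_1$ in Lemma \ref{lem:reduction}. The part of $f$ supported on a
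chord of length $l$ is a monomial times a polynomial in $x_1$ of degree at most $l$, so its
reduction is a polynomial in $x_1$ of degree at most $l$, times a monomial in the other variables.

2. An element of $V_k(P)$ has the form $\sum_{0\le j\le kh}x_1^jf_j$, with $f_j$ supported in a
translate of $(k-j/h)P'$. Use the frame $(x_1,z')$, with $z'$ very general, and Remark
\ref{rem:powers}.

3. Write $kP\cap\bbZ^n=S_1\sqcup S_2$ with $S_j\subset kP_j$, so that some affine function $\ell$
is negative on $S_1$ and positive on $S_2$. Take frames for $\bbC[S_1]$ and for $\bbC[S_2]$, and
translate the former by the element of $(K^*)^n$ which multiplies $x^\alpha$ by
$\tau^{\ell(\alpha)-\ell(0)}$. Suppose $f=\sum c_\alpha x^\alpha\ne0$ has value greater than $k$ in
all these frames. Its reduction is not in $\bbC[S_2]$, so the minimum of $\val c_\alpha$ is attained
on $S_1$. Then the reduction of $\sum\tau^{\ell(\alpha)}c_\alpha x^\alpha$ lies in $\bbC[S_1]$, a
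contradiction.
\end{proof}

\subsection{The nodal cubic}

Part 1 of the next proposition is the key step of \cite{OAI26c}; see also
\cite[Proposition 8.1]{Ito26}. We smooth the node, as in \cite{OAI26a,Bru26}, because the same
argument then handles rectangles.

\begin{proposition}\label{pro:nodal}
Let $a_1,a_2>0$ be real numbers and $h=\min\{a_1/3,a_2/2\}$.
\begin{enumerate}
\item $\Delta(a_1,a_2)\lead(u,a_1a_2/u)$ for every $0<u\le h$.
\item $[0,a_1]\times[0,a_2]\lead(h,2a_1a_2/h)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P$ be either polygon. Put $\lambda=\max\{2a_1,3a_2\}=a_1a_2/h$ and $\mu=\lambda/h$ for the
triangle, and $\lambda=2a_1+3a_2$ and $\mu=12$ for the rectangle. In both cases $\mu\ge6$ and
$\lambda\ge\mu h$. We claim that for every $\kappa\in\bbR$,
\begin{equation}\label{eq:shear}
P\succeq T_\kappa:=\{(i,j)\mid 0\le j\le h,\ \ \kappa j\le i\le\kappa j+\lambda-\mu j\}.
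\end{equation}

Let $G=x_2^2-x_1^2(1+x_1)$, and choose formal coordinates at the origin in which $G=\xi\eta$. Fix
$k$ and let $W_j$ be the space of polynomials $g$ with $G^jg\in V_k(P)$. For the triangle it is
defined by the bound $k-j/h$ on the degree with weights $(1/a_1,1/a_2)$; for the rectangle, by the
bound $(ka_1-3j,ka_2-2j)$ on the bidegree. So $W_{j+1}\subset W_j$, and $W_j=0$ for $j>kh$. Choose a
complement $U_j$ of $GW_{j+1}$ in $W_j$. A nonzero element of $U_j$ pulls back, under the
parametrization $s\mapsto(s^2-1,s^3-s)$ of the cubic, to a nonzero polynomial of degree at most
$I_j=k\lambda-\mu j$. Hence its orders $n_1,n_2$ along the two branches satisfy $n_1+n_2\le I_j$,
and for $0<\theta<1$,
\[
\min\{\theta n_1,(1-\theta)n_2\}\le\theta(1-\theta)I_j.
\]

We have $V_k(P)\otimes K=\bigoplus_j(G-\tau)^j\,U_j\otimes K$, as one sees by setting $\tau=0$. Take
$M>k\lambda+1$ and define $\Phi$ by
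\[
\xi=\tau^\theta x,\qquad \eta=\tau^{1-\theta}(1+\tau^{M-1}y)/x,
\]
so that $G-\tau=\tau^My$. Let $g\in U_j\otimes K^\circ$ have nonzero image in $U_j$. The term
$\tau^{M-1}y$ changes $g\circ\Phi$ only in valuation at least $M-1$. So by Lemma \ref{lem:annulus}
the reduction of $g\circ\Phi$ does not involve $y$, and its exponents lie in
$[-\theta I_j,(1-\theta)I_j]$. Terms with different $j$ cannot cancel. It follows that all
reductions of elements of $V_k(P)\otimes K$ are supported in one translate of $kT_{\theta\mu}$, and
Lemma \ref{lem:reduction} gives \eqref{eq:shear} for $0<\kappa<\mu$. Integral shears give all $\kappa$.

For the triangle, take $\kappa\le0$. The vertices of $T_\kappa$ are $(0,0)$, $(\lambda,0)$ and
$(\kappa h,h)$. Shaking vertically gives a triangle with base $\lambda-\kappa h$ and height
$u=h\lambda/(\lambda-\kappa h)$, and every $u\in(0,h]$ occurs. For the rectangle, take
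$\kappa=\lambda/h$. The diagonal of $T_\kappa$ from $(\lambda,0)$ to $(\lambda,h)$ is vertical, so
shaking gives a triangle with height $h$ and base $2\lambda-\mu h=2a_1a_2/h$. In both cases we
finish with Lemma \ref{lem:toric}(2).
\end{proof}

By Lemma \ref{lem:toric}(2), we get $\Delta(a)\succeq\Delta(a')$ whenever $a'$ is obtained from $a$
by replacing two entries $(a_j,a_l)$ with $(u,a_ja_l/u)$, where $u\le\min\{a_j,a_l\}/3$. We call
this a \emph{move}. Pairing each entry in turn with the last one, which only increases, yields
\begin{equation}\label{eq:thin}
\Delta(a)\succeq\Delta\Bigl(u_1,\dots,u_{n-1},\frac{|a|}{u_1\cdots u_{n-1}}\Bigr)
\qquad\text{if }u_1,\dots,u_{n-1}\le\tfrac13\min_j a_j.
\end{equation}
The next lemma is the algebraic counterpart of \cite[Theorem 1.1]{BH13}.

\begin{lemma}\label{lem:eccentric}
For all $n\ge2$ and $B\ge1$ there is $C$ such that $\Delta(a)\succeq\Delta(b)$ whenever $|a|=|b|$,
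$\ecc(a)\le B$ and $\ecc(b)\ge C$.
\end{lemma}

\begin{proof}
We show by induction on $n$ that $b$ is obtained from $a$ by moves and permutations. Rescale so that
$|a|=|b|=1$. Put $x_j=\log a_j$, $y_j=\log b_j$, $\beta=\log B$, $\rho=\log C$ and $c=\log3$, and
order the $y_j$ increasingly. Then $|x_j|\le\beta$, $y_1\le-\rho/n$ and $y_n\ge\rho/n$. The inverse
of a move replaces two entries $y_j<y_l$ by any two numbers in $[y_j+c,y_l-c]$ with the same sum.
This settles $n=2$.

Let $n\ge3$ and let $\rho$ be large. Inverse moves are compatible with changing all signs, so we may
assume $y_2\ge0$. If $y_2<\beta+c$, first transfer the amount $\beta+c$ from $y_n$ to $y_2$. Now
$x_n\in[y_1+c,y_2-c]$, so we can replace $(y_1,y_2)$ by $(x_n,y_1+y_2-x_n)$. The entries other than
this $x_n$ have sum $x_1+\dots+x_{n-1}$, and one of them is at least $\rho/n-\beta-c$. So the
largest and smallest of them differ by at least $\rho/n-2\beta-c$, and the induction hypothesis
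applies.
\end{proof}

\section{Valuations at several scales}\label{sec:scales}

In this section we split a simplex into simplices of prescribed volumes and bounded eccentricity.
Hyperplanes through the vertices $u_1e_1,\dots,u_{n-1}e_{n-1}$ cut
$\Delta(u_1,\dots,u_{n-1},\ell)$ into \emph{slices}
\[
\Sigma(y,\lambda)=\conv\bigl(u_1e_1,\dots,u_{n-1}e_{n-1},\,(y-\lambda)e_n,\,ye_n\bigr).
\]
What a slice can hold depends on the position of $y$ modulo the $u_j$.

\begin{lemma}\label{lem:slice}
Let $0<\lambda_0\le\lambda_1\le\dots\le\lambda_{n-1}$, with $y-\lambda_j\in u_j\bbZ$ for
$j\ge1$. Then
\[
\Sigma(y,\lambda_0)\lead\Bigl(\frac{u_1\lambda_0}{\lambda_1},\dots,
\frac{u_{n-1}\lambda_{n-2}}{\lambda_{n-1}},\lambda_{n-1}\Bigr).
\]
\end{lemma}

\begin{proof}
The case $n=1$ is clear. Write $y-\lambda_1=pu_1$ and shake along $e_1-pe_n$. The projection along
this vector to $\{\alpha_1=0\}$ sends $u_1e_1$ to $(y-\lambda_1)e_n$. So it maps the facet opposite
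to $(y-\lambda_0)e_n$ bijectively onto the $(n-1)$-dimensional slice $\Sigma(y,\lambda_1)$ defined
by $u_2,\dots,u_{n-1}$. The chord through the vertex $(y-\lambda_0)e_n$ ends on that facet, and it
has length $u_1\lambda_0/\lambda_1$. Hence the shaken simplex is a pyramid of this height over
$\Sigma(y,\lambda_1)$. Conclude by induction and Lemma \ref{lem:toric}.
\end{proof}

\begin{proposition}\label{pro:split}
For all $n\ge2$ and $0<\vartheta\le1$ there is $B=B(n,\vartheta)$ with the following property.
Let $s_1,\dots,s_r>0$ and $a\in\bbR^n_{>0}$ satisfy
\[
\sum s_i^n=|a|\qquad\text{and}\qquad\min a_j\ge\vartheta\max s_i.
\]
Then $\Delta(a)$ splits into simplices $\Delta(c^1),\dots,\Delta(c^r)$ with $|c^i|=s_i^n$ and
$\ecc(c^i)\le B$.
\end{proposition}

\begin{proof}
We use induction on $r$; the constant $B$ is fixed in the last paragraph. Rescale so that
$\max s_i=1$. Put $p=\lceil|a|(6/\vartheta)^n\rceil$ and $u=(|a|/p)^{1/n}$, so that
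$\vartheta/12\le u\le\vartheta/6$. Call an index \emph{small} if $s_i\le2^{-n}/12$ and \emph{large}
otherwise. There is at least one large index. Let $m^n$ be the sum of $s_i^n$ over the small ones.

We will choose $u_1,\dots,u_{n-1}\in[u/2,3u/2]$ and $\ell$ with $\ell\prod u_j=|a|$. By
\eqref{eq:thin} it then suffices to split $\Delta(u_1,\dots,u_{n-1},\ell)$. First we set aside a
slice at one end for the small indices.

Suppose that $m=0$ or $m\ge u/2$. Take $u_j=u$ and $\ell=pu$. If $m\ne0$, set aside the slice
$\Delta(u,\dots,u,m^n/u^{n-1})$. All its intercepts are at least
$2^{-n}u\ge\vartheta\,2^{-n}/12$, so the induction hypothesis applies to it and the small indices.

Suppose now that $0<m<u/2$. The slice at the origin may be too thin, so we use the other end. For
$\ell\in[pu,pu+m]$ define by descending recursion
\[
\lambda_{n-1}=m,\qquad u_j=\frac{\ell-\lambda_j}{p},\qquad \lambda_{j-1}=\frac{m\lambda_j}{u_j}
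\qquad(1\le j\le n-1).
\]
If $0<\lambda_j\le m$, then $|u_j-u|\le m<u/2$, hence $u_j>m$ and $0<\lambda_{j-1}<\lambda_j$. So
these inequalities hold for all $j$. The continuous function $\ell\prod u_j$ is at most $pu^n=|a|$
for $\ell=pu$, and at least $pu^n$ for $\ell=pu+m$. Choose $\ell$ for which it equals $|a|$. By Lemma
\ref{lem:slice},
\[
\Sigma(\ell,\lambda_0)\succeq\Delta(m,\dots,m),
\]
and the two sides have the same volume. Since $m\ge s_i$ for all small $i$, the induction
hypothesis applies to $\Delta(m,\dots,m)$, with the same $\vartheta$.

In both cases, cut the rest of the simplex into slices of widths $s_i^n/\prod u_j$, one for each
large index. These widths and the $u_j$ lie in a compact subset of $\bbR_{>0}$ which depends only on
$n$ and $\vartheta$. Apply Lemma \ref{lem:slice} to each of these slices, choosing
$\lambda_j\in[\lambda_{j-1},\lambda_{j-1}+u_j)$ in the required residue class. The entries of the
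resulting vector $c^i$ are bounded above and below in terms of $n$ and $\vartheta$, and this defines
$B$.
\end{proof}

\begin{theorem}\label{thm:simplex}
For every $a\in\bbR^n_{>0}$ there is an integer $C$ with the following property. Let $\bb$ be a
tuple with $\sum|b^i|=|a|$, in which every vector that occurs exactly $N$ times has eccentricity at
least $C/N$. Then $\Delta(a)\lead\bb$.
\end{theorem}

\begin{proof}
Suppose $b$ occurs $N$ times, and say $b_n$ is its largest entry. The vector
$\tilde b=(b_1,\dots,b_{n-1},Nb_n)$ has eccentricity $N\ecc(b)\ge C$. Cutting $\Delta(\tilde b)$ into
$N$ slices of equal width and shaking each along $e_n$ shows that
$\Delta(\tilde b)\lead(b,\dots,b)$. Apply Proposition \ref{pro:split} to the numbers
$|\tilde b|^{1/n}$, with $\vartheta=\min a_j/|a|^{1/n}$, and let $C$ be given by Lemma
\ref{lem:eccentric} for $B=B(n,\vartheta)$.
\end{proof}

\section{Real divisor classes}\label{sec:real}

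Our goal here is to show that $V_\bullet(L)$ is simplicial for every ample real class $L$.

\subsection{Gluing along an annulus}

Cutting a variety into two pieces normally produces two valuations, as in Lemma \ref{lem:toric}(3)
or in Biran's gluing of ample divisors \cite{Bir99}. We obtain a single one by placing its center
on the annulus between the pieces. As in the theory of limit linear series, the position of the
center on the annulus decides how the vanishing is shared between the two sides.

\begin{lemma}\label{lem:glue}
Let $z=(z_1,\dots,z_{n-1})$, and let $\cV\subset\bbC[[\xi,\eta,z]]$ be a finite dimensional space, no
nonzero element of which vanishes on both $\{\eta=0\}$ and $\{\xi=0\}$. Assume that $\cV|_{\eta=0}$
and $\cV|_{\xi=0}$ are $t$-bounded at the origin by $(u,\dots,u,\ell_1)$ and $(u,\dots,u,\ell_2)$
respectively, where $\ell_1,\ell_2\ge u$. Then the space of functions
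\[
F(\xi,\tau/\xi,z),\qquad F\in\cV\otimes K,
\]
is $t$-bounded by $(u,\dots,u,\ell_1+\ell_2)$ at a $K$-point with $z=0$ and $0<\val\xi<1$.
\end{lemma}

\begin{proof}
If $\ell\ge u$, a monomial valuation of type $(u,\dots,u,\ell)$ depends only on the ideal $I$ of the
last coordinate axis, since its valuation ideals are the sums of the $I^i\frm^j$ with $i/u+j/\ell$
above a given bound. In a general frame this axis is transverse to a given hyperplane. So we may
take the two frames to be $(z-g_1(\xi),\xi)$ and $(z-g_2(\eta),\eta)$, where $g_1,g_2$ are vectors of
power series without constant term.

Put $\ell=\ell_1+\ell_2$, $\theta=\ell_2/\ell$, $\xi_0=\tau^\theta$, $\eta_0=\tau^{1-\theta}$, and
\[
w=z-g_1(\xi)-g_2(\eta)+g_1(\xi_0)+g_2(\eta_0).
\]
On the hypersurface $\xi\eta=\tau$, the functions $(w,\xi-\xi_0)$ are a frame at the point
$\xi=\xi_0$, $z=0$. Let $v$ be its monomial valuation of type $(u,\dots,u,\ell)$.

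Let $F\in\cV\otimes K^\circ$ have nonzero image $\bar F\in\cV$. By symmetry we may assume that
$\bar F|_{\eta=0}\neq0$. Expand $F=\sum_\beta w^\beta F_\beta(\xi,\eta)$, with
$F_\beta\in K^\circ[[\xi,\eta]]$. Then
\[
\bar F|_{\eta=0}=\sum_\beta(z-g_1(\xi))^\beta\,\bar F_\beta(\xi,0).
\]
By hypothesis there is a multi-index $\beta$, of total degree $i$ say, such that
$n_1=\ord\bar F_\beta(\xi,0)$ satisfies $i/u+n_1/\ell_1\le t$. By Lemma \ref{lem:annulus}, the
reduction of $F_\beta(\xi_0x,\eta_0/x)$ is supported in an interval of length at most
$n_1/(1-\theta)=n_1\ell/\ell_1$. This bounds the order of the reduction at $x=1$, and hence the order
of $F_\beta(\xi,\tau/\xi)$ at $\xi_0$. Therefore $v(F)\le i/u+n_1/\ell_1\le t$.
\end{proof}

The hypothesis of a common $u$ costs nothing. By \eqref{eq:thin} and Lemma \ref{lem:initial}(2), a
series of dimension $n\ge2$ which is simplicial at a point is bounded there by
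$(u,\dots,u,\vol(V_\bullet)/u^{n-1})$ for all small $u$.

\subsection{Products}

\begin{proposition}\label{pro:product}
If $V_\bullet$ is simplicial at $p$ and $V'_\bullet$ is simplicial at $p'$, then
$V_\bullet\otimes V'_\bullet$ is simplicial at $(p,p')$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:initial}(3) it suffices to show that every product
$P=\Delta(a)\times\Delta(a')\subset\bbR^d\times\bbR^{d'}$ is simplicial. We use induction on $d+d'$.
There is nothing to prove if $d$ or $d'$ is zero, and the case $d=d'=1$ is Proposition
\ref{pro:nodal}(2). So assume $d\ge1$ and $d'\ge2$. After a move in the second factor, which is
allowed by Lemma \ref{lem:initial}(3), we may assume $a_1=Na_1'$ with $N$ an integer.

Let $(\alpha,\alpha')$ be the coordinates, and put $\sigma=\sum_{j\ge2}\alpha_j/a_j$,
$\sigma'=\sum_{j\ge2}\alpha'_j/a'_j$ and $s=\alpha_1-N\alpha_1'$. Shake along $Ne_1+e_1'$. A chord in
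this direction is determined by $s$ and the coordinates of index at least $2$. It has length at
least $\rho a_1'$ exactly when those coordinates are nonnegative and
\[
\sigma,\sigma'\le1-\rho,\qquad -a_1(1-\rho-\sigma')\le s\le a_1(1-\rho-\sigma).
\]
So the shaken polytope is a pyramid over the polytope $Q$ defined by these inequalities for
$\rho=0$. By Lemma \ref{lem:toric} it is enough to show that $Q$ is simplicial.

The half $Q_+=Q\cap\{s\ge0\}$ and the reflection $Q_-$ of the other half are
\[
Q_+=\Delta(a)\times\Delta(a_2',\dots,a'_{d'}),\qquad
Q_-=\Delta(a_2,\dots,a_d)\times\Delta(a_1,a_2',\dots,a_{d'}').
\]
They have dimension $d+d'-1\ge2$. By induction and translation invariance they are simplicial at
the origin. Let $\cV$ be spanned by the monomials $\xi^sz^\gamma$ for $s\ge0$ and
$\eta^{-s}z^\gamma$ for $s<0$, where $(s,\gamma)$ runs over the lattice points of $kQ$. Its
restrictions to $\eta=0$ and $\xi=0$ are $V_k(Q_+)$ and $V_k(Q_-)$, and setting $\eta=\tau/\xi$ gives
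$V_k(Q)\otimes K$. Lemma \ref{lem:glue} finishes the proof.
\end{proof}

\subsection{Degeneration to the normal cone}

We remove the irrational part of $L$ by repeated degenerations to the normal cone of a divisor. Each
of them creates a $\bbP^1$-bundle over a smaller variety, so the induction has to include toric
bundles.

\begin{definition}
A polytope $R\subset\bbR^e$, $e\ge0$, is \emph{elementary} if it is a product, over a partition of
the coordinates, of factors $cR_0$. Here $c>0$ is real, and $R_0$ is the lattice polytope of a smooth
polarized toric variety which coincides with the positive orthant near the origin. We write $c_l$ for
the scale of the factor involving the $l$-th coordinate.
\end{definition}

Let $\psi$ be either a positive constant, or a function $\psi(\alpha)=c+\alpha_l$ with
$c\in c_l\bbQ_{>0}$. Then
\[
R_\psi=\{(\alpha,j)\mid\alpha\in R,\ 0\le j\le\psi(\alpha)\}
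\]
is again elementary. In the first case we add a segment as a new factor, and in the second we replace
one toric variety by a $\bbP^1$-bundle over it.

\begin{proposition}\label{pro:tower}
Let $Y$ be a smooth irreducible projective variety of dimension $d\le n$, let $H_1,\dots,H_\rho$ be
effective very ample divisors on it, and put $Y^\circ=Y\setminus\bigcup H_\nu$. Let
$R\subset\bbR^{n-d}$ be elementary, $a_\nu\in\bbR_{>0}$ and $\mu_\nu\in\bbN^{n-d}$. Then the series
\[
V_k=\bigoplus_{\alpha\in kR\cap\bbZ^{n-d}}y^\alpha\,
H^0\Bigl(Y,\sum_\nu\bigl(\lfloor ka_\nu\rfloor+\langle\mu_\nu,\alpha\rangle\bigr)H_\nu\Bigr)
\]
on $Y^\circ\times\bbC^{n-d}$ is simplicial along $Y^\circ\times\{0\}$.
\end{proposition}

For $d=0$ the series is understood to be $V_\bullet(R)$.

\begin{proof}
The spaces $V_k$ increase with $k$. By Kodaira vanishing and Riemann--Roch,
\begin{equation}\label{eq:volume}
\vol(V_\bullet)=\frac{n!}{d!}\int_R\Bigl(\sum_\nu(a_\nu+\langle\mu_\nu,\alpha\rangle)H_\nu\Bigr)^d\,d\alpha .
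\end{equation}
We use induction on $d$, then on the sum of all entries of the $\mu_\nu$, and then on the number of
irrational $a_\nu$.

\medskip\noindent\emph{Step 1: products.} Suppose that $d=0$, or that all $\mu_\nu$ vanish and all
$a_\nu$ are rational. Then $V_\bullet$ is the tensor product of the series of the factors of $R$ and,
if $d>0$, of the series of an ample $\bbQ$-divisor on $Y$. By Lemma \ref{lem:flag} the former are
simplicial at the origin, and the latter at every point of $Y^\circ$. Apply Proposition
\ref{pro:product}.

\medskip\noindent\emph{Step 2: curves.} If $d=1$ we may assume that $Y=\bbP^1$, $\rho=1$ and
$H_1=\infty$. Indeed, put $a=\sum a_\nu\deg H_\nu$ and $\mu=\sum\mu_\nu\deg H_\nu$. At a point
$(q,0)$, the least exponents $(j,\alpha)$ of $V_k$ satisfy
$j\le\lfloor ka\rfloor+\langle\mu,\alpha\rangle$. These are the exponents of the series on $\bbP^1$
defined by $a$ and $\mu$. That series has the same volume and is invariant under translations of the
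affine line, so Lemma \ref{lem:initial}(1) applies.

\medskip\noindent\emph{Step 3: the two components.} Assume that Step 1 does not apply. After
renumbering, we are in one of two cases.
\begin{itemize}
\item The $l$-th entry of $\mu_1$ is positive. Choose $c\in c_l\bbQ$ with $0<c<a_1$, and put $\mu=e_l$.
\item All $\mu_\nu$ vanish and $a_1$ is irrational. Choose $0<c<a_1$ with $a_1-c$ rational, and put
$\mu=0$.
\end{itemize}
Let $\psi(\alpha)=c+\langle\mu,\alpha\rangle$. Let $V'_\bullet$ be the series obtained by replacing
$(a_1,\mu_1)$ with $(a_1-c,\mu_1-\mu)$, and write it as
$V_k'=\bigoplus y^\alpha H^0(Y,M_{k,\alpha})$. Choose a very general $Y'\in|H_1|$. It is smooth and
irreducible, by Bertini's theorem if $d\ge2$ and by Step 2 if $d=1$. Define
\[
V_k''=\bigoplus_{(\alpha,j)\in kR_\psi\cap\bbZ^{n-d+1}}y^\alpha\eta^j\,H^0\bigl(Y',(M_{k,\alpha}+jH_1)|_{Y'}\bigr).
\]
The induction hypothesis applies to both series. Thus $V'_\bullet$ is simplicial at $(q,0)$ for very
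general $q\in Y$. Because $Y'$ is very general, both $V'_\bullet$ and $V''_\bullet$ are simplicial at
$(q,0)$ for a very general $q\in Y'$, which we fix. From \eqref{eq:volume} and the identity
\[
(M+\psi H_1)^d-M^d=d\int_0^\psi(M+jH_1)^{d-1}\cdot H_1\,dj
\]
we get $\vol(V_\bullet)=\vol(V'_\bullet)+\vol(V''_\bullet)$. Choose $u$ so small that, at $(q,0)$,
\[
V'_\bullet\lead(u,\dots,u,\ell_1),\qquad V''_\bullet\lead(u,\dots,u,\ell_2),
\]
with $\ell_1,\ell_2\ge u$ and $u^{n-1}(\ell_1+\ell_2)=\vol(V_\bullet)$.

\medskip\noindent\emph{Step 4: gluing.} Let $\xi$ be a rational function with divisor $Y'-H_1$, and
complete it to local coordinates $(\xi,z')$ on $Y$ at $q$. Fix $k$ and put
$N_\alpha=\lceil kc\rceil+\langle\mu,\alpha\rangle$. The summand of $V_k$ indexed by $\alpha$ is
contained in
\[
y^\alpha H^0(Y,M_{k,\alpha}+N_\alpha H_1)=y^\alpha\xi^{N_\alpha}H^0(Y,M_{k,\alpha}+N_\alpha Y').
\]
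Away from $Y'$ we may divide by the unit $\xi^{\lceil kc\rceil}$ and, if $\mu=e_l$, take $\xi y_l$ as
a coordinate in place of $y_l$. This preserves the locus $y=0$. So it suffices to bound the space
\[
\widetilde V=\bigoplus_\alpha y^\alpha H^0(Y,M_{k,\alpha}+N_\alpha Y')
\]
at a point with $y=0$ and $\xi\ne0$.

Choose a basis of each summand adapted to the order of the pole along $Y'$. It consists of elements
$y^\alpha\xi^{-j}g$, with $0\le j\le N_\alpha$ and $g\in H^0(Y,M_{k,\alpha}+jH_1)$. Those with $j=0$
form a basis of $V_k'$. For fixed $\alpha$ and $j\ge1$, the restrictions $g|_{Y'}$ are linearly
independent. Let $\cV\subset\bbC[[\xi,\eta,z',y]]$ be spanned by the corresponding elements
$y^\alpha\eta^jg$. Setting $\eta=\tau/\xi$ turns $\cV\otimes K$ into $\widetilde V\otimes K$. With
$\gamma=\lceil1/c\rceil$ we have
\[
\cV|_{\eta=0}=V_k',\qquad \cV|_{\xi=0}\subset V''_{k+\gamma}.
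\]
If both restrictions of an element of $\cV$ vanish, the first shows that its coefficients with $j=0$
are zero, and the second then shows that the others are zero. By Lemma \ref{lem:glue}, with
$z=(z',y)$, the space $V_k$ is $(k+\gamma)$-bounded by $(u,\dots,u,\ell_1+\ell_2)$ along
$Y^\circ\times\{0\}$. Remark \ref{rem:powers}(1) removes the constant $\gamma$.
\end{proof}

The case $Y=X$ is the result we were after.

\begin{theorem}\label{thm:real}
For every ample class $L\in N^1(X)_\bbR$ there is $a\in\bbR^n_{>0}$ with $|a|=L^n$ and
$V_\bullet(L)\lead a$. \qed
\end{theorem}

\section{Positivity functions and nef cones}\label{sec:positivity}

We prove Theorem \ref{intro:main} in a slightly stronger form, in which repetition can replace
eccentricity.

\begin{theorem}\label{thm:main}
There is an integer $C=C(X,L)$ such that the following holds for every $r\ge1$ and very general
frames $z^1,\dots,z^r$. Let $\bb=(b^1,\dots,b^r)$ be any tuple in which every vector that occurs
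exactly $N$ times has eccentricity at least $C/N$, and let $v_i=v_{z^i,b^i}$. Then
\[
\varepsilon(L;v_1,\dots,v_r)=\omega(L;v_1,\dots,v_r)=\Bigl(L^n\Big/\sum|b^i|\Bigr)^{1/n}.
\]
\end{theorem}

\begin{proof}
Take $a$ from Theorem \ref{thm:real} and $C$ from Theorem \ref{thm:simplex}. By homogeneity we only
need to consider tuples with $\sum|b^i|=L^n$. For each of them $V_\bullet(L)\lead\bb$, by Lemma
\ref{lem:initial}(2). So at very general frames,
\begin{equation}\label{eq:final}
\min_iv_{z^i,b^i}(f)\le k\qquad\text{for all }k\text{ and all }0\neq f\in V_k(L)
\end{equation}
holds for a countable dense set of these tuples. The left hand side is continuous in $\bb$, so
\eqref{eq:final} holds for all of them. Apply Proposition \ref{pro:nef}.
\end{proof}

Let $w^1,\dots,w^r$ be primitive vectors of positive integers. Let $\widetilde X\to X$ be the weighted
blowup with these weights at very general frames, and let $E_1,\dots,E_r$ be its exceptional divisors.

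\begin{corollary}\label{cor:nef}
Assume that $\ecc(w^i)\ge C(X,L)$ for all $i$. Then $L-\sum m_iE_i$ is nef if and only if all
$m_i\ge0$ and $\sum m_i^n/(w_1^i\cdots w_n^i)\le L^n$.
\end{corollary}

\begin{proof}
The conditions are necessary: they say that the class is nef on each $E_i$ and has nonnegative top
self-intersection. For the converse, by convexity and closedness of the nef cone, we may assume that
equality holds and that the $m_i$ are positive with rational ratios. The valuations
$v_i=\ord_{E_i}/m_i$ satisfy \eqref{eq:final}. There are arbitrarily large real $m$ for which every
$mm_i$ is a sufficiently divisible integer, and then $Z(\fra_m)=-m\sum m_iE_i$. By Proposition
\ref{pro:nef}, $L-\frac m{m+e}\sum m_iE_i$ is nef. Let $m\to\infty$.
\end{proof}

If $X$ has Picard number one, this determines the nef cone of $\widetilde X$, and in particular
proves Theorem \ref{intro:cones}(1). For higher Picard number we need to know how $C$ depends on $L$,
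and here it matters that irrational classes are included.

\begin{corollary}\label{cor:round}
Every nonempty open subset of the ample cone of $X$ contains a nonempty open subset $\Omega$ on which
$C(X,L)$ can be taken constant. If the $w^i$ are sufficiently eccentric, the description in
Corollary \ref{cor:nef} holds on one variety $\widetilde X$ for all $L\in\Omega$. In particular the
boundary of the nef cone of $\widetilde X$ contains a nonempty open subset of $\{D^n=0\}$.
\end{corollary}

\begin{proof}
For $C\in\bbN$ let $A_C$ be the set of ample classes for which the conclusions of Theorem
\ref{thm:main} and Corollary \ref{cor:nef} hold with the constant $C$. Very general frames work
simultaneously for a countable dense subset of $A_C$. Nefness is a closed condition, and
$\varepsilon$ and $\omega$ are continuous on the ample cone, being homogeneous and nondecreasing under
addition of ample classes. So the same frames work for all ample classes in the closure of $A_C$.
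Thus the $A_C$ are closed and cover the ample cone, and Baire's theorem provides $\Omega$.
\end{proof}

\begin{corollary}\label{cor:points}
Let $E_1,\dots,E_r$ be the exceptional divisors of the ordinary blowup of $X$ at very general points,
let $m_1\ge\dots\ge m_r>0$ be real numbers, and let $C=C(X,L)$. Then $L-\sum m_iE_i$ is nef in each of
the following cases:
\begin{enumerate}
\item $\sum m_i^n\le L^n$, and every value among the $m_i$ occurs at least $C$ times;
\item $\sum m_i^n+Cm_1^n\le L^n$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first case follows from \eqref{eq:final} exactly as Corollary \ref{cor:nef} does. For the second,
group the points into consecutive blocks of $C$, completing the last block with further very general
points, and raise each multiplicity to the largest one in its block. The largest multiplicity in a
block is at most the smallest one in the preceding block, so $\sum m_i^n$ increases by at most
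$Cm_1^n$. The first case applies, and lowering the multiplicities again preserves nefness.
\end{proof}

Given a frame and a monomial order, the Newton--Okounkov body of $L$ is the closure of
$\bigcup_k\frac1k\ini(V_k(L))$.

\begin{corollary}\label{cor:NO}
Fix a very general frame. For all weights $w\in\bbR^n_{>0}$ with $\ecc(w)\ge C(X,L)$, and every
monomial order refining $w$, the Newton--Okounkov body of $L$ is the simplex
\[
\bigl\{\alpha\in\bbR^n_{\ge0}\bigm|\langle w,\alpha\rangle\le(w_1\cdots w_nL^n)^{1/n}\bigr\}.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:final} the body is contained in this simplex, whose Euclidean volume is $L^n/n!$. The body
is convex and contains $\dim V_k(L)$ points of $\frac1k\bbZ^n$ for every $k$, so its volume is at least
$L^n/n!$.
\end{proof}

\section{The case of surfaces}\label{sec:surfaces}

Let now $n=2$. A quasimonomial valuation $v$ of $\bbC[[x,y]]$ centered at the maximal ideal may have
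any number of characteristic exponents. We show that it degenerates to a monomial valuation of the
same volume. Exchanging the variables if necessary, assume that $v(x)=v(\frm)=:w_1$. Put
\[
w_2=\sup\Bigl\{\frac{v(g)}{\ord g(0,y)}\Bigm| g\in\frm,\ x\nmid g\Bigr\}.
\]
Then $w_2\ge w_1$, and $w_2$ is finite by Izumi's inequality (see \cite{ELS03}).

\begin{lemma}\label{lem:surface}
If $x^jy^l$ is the lexicographically least monomial of $f$, then $v(f)\le jw_1+lw_2$. Moreover
$\vol(v)=1/(w_1w_2)$.
\end{lemma}

\begin{proof}
We have $f=x^jg$ with $\ord g(0,y)=l$, which gives the first claim. The colength of the ideal
$\{v\ge m\}$ is the number of monomials which are not least monomials of its elements. By the first
claim it is at least $m^2/(2w_1w_2)+O(m)$. Conversely, fix $g\in\frm$ with $l=\ord g(0,y)$ finite.
The elements $x^jg^i$ show that $x^jy^{il}$ is a least monomial whenever $jw_1+iv(g)\ge m$. So the
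colength is at most $m^2l/(2w_1v(g))+O(m)$. Let $v(g)/l$ tend to $w_2$.
\end{proof}

A frame $z$ at $p\in X$ identifies $\bbC[[x,y]]$ with $\widehat\cO_{X,p}$, and so transports $v$ to a
quasimonomial valuation $v^z$ centered at $p$.

\begin{theorem}\label{thm:surfaces}
Let $L$ be an ample real class on a smooth projective surface $X$. Let $v_1,\dots,v_r$ be
quasimonomial valuations of $\bbC[[x,y]]$, centered at $\frm$, with
$v_i(\frm)^2\vol(v_i)\le1/C(X,L)$. Then for very general frames $z^1,\dots,z^r$,
\[
\varepsilon\bigl(L;v_1^{z^1},\dots,v_r^{z^r}\bigr)=\omega\bigl(L;v_1^{z^1},\dots,v_r^{z^r}\bigr)
=\sqrt{\frac{L^2}{\sum\vol(v_i)}}.
\]
\end{theorem}

\begin{proof}
Rescale so that $\sum\vol(v_i)=L^2$. Let $\tilde v_i$ be the monomial valuation with the weights
$(w_1,w_2)$ attached to $v_i$. By Lemma \ref{lem:surface} it has the same volume as $v_i$, and its
eccentricity $1/(v_i(\frm)^2\vol(v_i))$ is at least $C$. Choose frames $z^i$ at which the
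$\tilde v_i$ satisfy \eqref{eq:final}.

Fix $k$, and let $J_i=\{v_i>k\}$, an ideal of finite colength. For $M\gg0$, the ideals
$\{f(s^Mx,sy)\mid f\in J_i\}$ converge as $s\to0$ to the ideal of lexicographically least monomials of
$J_i$. By Lemma \ref{lem:surface} this limit is contained in $\{\tilde v_i>k\}$. Hence $V_k(L)$ injects
into the sum of the quotients by the limit ideals, and the same holds for small $s\neq0$. This says
that $\min_iv_i(f)\le k$ for all $0\ne f\in V_k(L)$, when $v_i$ is transported by the frame
$(s^Mz^i_1,sz^i_2)$. The condition is open in the frames, so at very general frames it holds for all
$k$. Proposition \ref{pro:nef} completes the proof.
\end{proof}

\end{document}
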